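\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Am}{{\bf A}}
\newcommand{\Cm}{{\bf C}}
\newcommand{\Wm}{{\bf W}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Zm}{{\bf Z}}
\newcommand{\vv}{{\bf v}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Secrecy Capacity Scaling in\\ Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koyluoglu, Koksal, and El Gamal proved that almost all nodes of a Poisson wireless network of area $n$ achieve a secure rate of $\Omega(1/\sqrt n)$, provided that the eavesdroppers have intensity $o((\log n)^{-2})$. Their proof routes the traffic around the eavesdroppers. We give a short proof in which the routes ignore them. The two ends of each hop agree on two keys, one in each direction, and encrypt with the sum. An eavesdropper cannot be close to both ends, so one key is always secret. This removes the secrecy zones, the dependent percolation model, and the exceptional set of nodes. The only coding theorems we quote are those of Shannon and of Slepian and Wolf, and no percolation theorem is quoted. The argument also proves more: every node achieves the rate, against any number of non-colluding eavesdroppers at unknown locations.
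\end{abstract}


\section{Introduction}

\subsection{Background}

Gupta and Kumar~\cite{GK} showed that multi-hop forwarding gives each of $n$ randomly placed nodes a rate of order $1/\sqrt{n\log n}$. Franceschetti, Dousse, Tse, and Thiran~\cite{FDTT} improved this to $1/\sqrt n$. In their scheme, most of the distance is covered on \emph{highways}, which are chains of short hops supplied by percolation theory, and long hops are used only to enter and leave them.

Koyluoglu, Koksal, and El Gamal~\cite{KKE} showed that this rate survives an information theoretic secrecy constraint. Their main theorem~\cite[Theorem 6]{KKE} gives almost all nodes a secure rate of $\Omega(1/\sqrt n)$ when the legitimate nodes have intensity $1$ and the eavesdroppers have intensity $\lambda_e=o((\log n)^{-2})$. Each hop uses a Gaussian wiretap code, which requires a zone free of eavesdroppers around the transmitter. Much of the proof deals with the consequences. Since the zones overlap, the percolation model is dependent, and the domination theorem of~\cite{LSS} is needed before the crossing theorem of~\cite{FDTT} can be applied. The long hops need zones of radius $\Theta(\log n)$, and the nodes whose zones contain an eavesdropper have to be counted and discarded. The nodes must also be told which zones are free.

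Later work relaxed the assumptions on the eavesdroppers. \c{C}apar, Goeckel, Liu, and Towsley~\cite{CGLT} handled unknown locations by sending shares of a message along separated paths. \c{C}apar and Goeckel~\cite{CG} added two-way exchanges and tolerated any number of non-colluding eavesdroppers. These two papers are the closest to ours in method, but their rate is of order $1/\sqrt{n\log n}$. Zhang, Fu, and Wang~\cite{ZFW} reached $1/\sqrt n$ at any eavesdropper intensity, using receivers with extra antennas that jam while they listen. Thus these results either lose a factor in the rate or require more capable nodes than~\cite{KKE}.

\subsection{Contributions}

We prove the main theorem of~\cite{KKE}, in its original channel model, by making secrecy independent of routing. Suppose that one end of a hop transmits random signs and the other end records what it hears. The transmitter knows the signs exactly, whereas a listener who is not very close to it knows them only through noise. The transmitter therefore knows more about the record than the listener does, and this advantage yields a key. Now repeat the procedure in the opposite direction and add the two keys. Every point of the plane is at least half a hop length from one of the two ends, so the sum is secret wherever the listener stands.

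The triangle inequality thus replaces the whole analysis of eavesdropper locations. What remains is to find highways among \emph{independently} occupied cells, and one count of paths does this. The resulting theorem has no condition on $\lambda_e$, excludes no nodes, and uses no location information.

The ingredients have the following origins. Key agreement by public discussion is due to Maurer~\cite{Maurer} and to Ahlswede and Csisz\'ar~\cite{AC}; taking the key from the receiver's record is known in quantum cryptography as reverse reconciliation. Combining secrets that no single eavesdropper can collect, and using the reverse link against nearby eavesdroppers, are ideas of~\cite{CGLT,CG}. The time division and the shape of the routes follow~\cite{FDTT}. Our highways are a finite version of the stacked Lipschitz surfaces of Holroyd and Martin~\cite{HM}, who build on~\cite{DDGHS}, and we use their method of proof. Our contribution is the reduction in Lemmas~\ref{lem:key} and~\ref{lem:routes}, which secures arbitrary routes, in the presence of interference, at a constant cost per hop of bounded length.

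\subsection{Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conclusion} concludes. The Appendix states the two coding theorems and derives from them the form of key agreement that we use.


\section{Network Model}
\label{sec:model}

We work in the static path loss model of~\cite{KKE}. In the \emph{extended network}, the legitimate nodes and the eavesdroppers form independent Poisson processes of intensities $1$ and $\lambda_e$ on a square of side $\sqrt n$. If $\mathcal T(t)$ is the set of nodes transmitting at time $t$, then any other node or eavesdropper $j$ receives
\begin{equation}\label{eq:model}
Y_j(t)=\sum_{i\in\mathcal T(t)} d_{ij}^{-\alpha/2}X_i(t)+Z_j(t).
\end{equation}
Here $d_{ij}$ is the distance from $i$ to $j$, $\alpha>2$, and the noises are independent $\mathcal{CN}(0,N_0)$ variables. Each transmitter has power at most $P$.

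Every legitimate node is the source of at most one pair and the destination of at most one pair. The pairing is otherwise arbitrary. Legitimate nodes have private randomness, share no secret in advance, and treat interference as noise. The eavesdroppers know the topology and the scheme, have unlimited computing power, and do not collude.

Messages travel in packets of $b$ bits. For a fixed network, we say that all pairs achieve the \emph{secure rate} $R$ if, as $b\to\infty$, each pair communicates at least $R$ bits per channel use with vanishing error probability, and
\begin{equation}\label{eq:secrecy}
I(\Wm;\Ym_e)=o(b)\quad\text{for every eavesdropper } e.
\end{equation}
Here $\Wm$ consists of all the messages and $\Ym_e$ of everything that $e$ receives. The block length of one hop will be proportional to $b$. Hence \eqref{eq:secrecy} implies the criterion of~\cite{KKE}, in which the leakage of one message along its whole route is divided by the block length of a single hop. An event holds \emph{with high probability} (w.h.p.) if its probability over the node positions tends to $1$ as $n\to\infty$. Logarithms are to base $2$.

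We use only real inputs, so the imaginary parts of the outputs are independent noise and can be discarded. After rescaling, the noises in \eqref{eq:model} are real $\mathcal N(0,1)$ variables, and the power constraint holds whenever $X_i(t)^2\le P_0\triangleq\min\{1,2P/N_0\}$.


\section{The Path Loss Model}
\label{sec:proof}

The proof has four steps.
\begin{enumerate}
\item Lemma~\ref{lem:tdma} divides hops into lists with little mutual interference.
\item Lemma~\ref{lem:key} generates a key on every hop of such a list.
\item Lemma~\ref{lem:routes} uses two keys per hop to secure any system of routes.
\item Lemma~\ref{lem:highways} constructs the highways.
\end{enumerate}
Theorem~\ref{thm:main} then follows by counting hops.

A \emph{hop} is an ordered pair of distinct legitimate nodes. Fix $\epsilon=10^{-4}$. A list of hops is \emph{$\ell$-sparse} if each hop has length at most $\ell$ and
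\begin{equation}\label{eq:sparse}
\sum_{j\ne i}(\ell/D_{ij})^{\alpha}\le\epsilon\quad\text{for every hop } i,
\end{equation}
where $D_{ij}$ is the least distance between an end of hop $i$ and an end of hop $j$. In particular, the hops of a sparse list have no common node. Reversing them leaves the list sparse.

\begin{lemma}[Time Division]\label{lem:tdma}
Consider a list of hops of length at most $\ell$, with repetitions allowed, of which at most $L$ start in any one square of a grid of side $\ell$. It can be split into at most $k^2L$ lists that are $\ell$-sparse, where $k$ depends only on $\alpha$.
\end{lemma}

\begin{IEEEproof}
Let $k\ge6$, and number the hops starting in each square $1,2,\dots$. Group the hops by their number and by the coordinates of their square modulo $k$. Fix a hop $i$. Any other hop $j$ of its group starts $sk$ squares away in the maximum norm, for some integer $s\ge1$. There are at most $8s$ such hops for each $s$, and they satisfy $D_{ij}\ge(sk-3)\ell\ge sk\ell/2$. The sum in \eqref{eq:sparse} is therefore at most $8(2/k)^\alpha\sum_{s\ge1}s^{1-\alpha}$, which is below $\epsilon$ for large $k$.
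\end{IEEEproof}

Now fix an $\ell$-sparse list with $\ell\ge3$, and put
\begin{equation}\label{eq:parameters}
a=\sqrt{P_0}\,\ell^{-\alpha/2},\qquad r=\epsilon a^2,\qquad N=\lceil b/r\rceil .
\end{equation}
Let hop $i$ go from $p_i$ to $q_i$ and have length $d_i$. All the nodes $p_i$ simultaneously transmit $a\,d_i^{\alpha/2}U_i$, where the $U_i$ are independent uniform signs. This respects the power constraint, and $q_i$ receives
\begin{equation}\label{eq:probe}
Y_i=aU_i+J_i+Z_i,\qquad E[J_i^2]\le\epsilon a^2 .
\end{equation}
The interference $J_i$ is a linear combination of the other signs, and the bound on it is \eqref{eq:sparse}. Node $q_i$ records the sign $V_i$ of $Y_i$. A \emph{probing session} consists of $N$ independent repetitions of this experiment. To treat the hops separately, we grant an eavesdropper $e$ attacking hop $i$ the data of all the other hops:
\[
G_i\triangleq\bigl(Y_e,\,(U_j,Y_j)_{j\ne i}\bigr).
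\]

\begin{lemma}[Secret Key per Hop]\label{lem:key}
For each hop $i$ the following hold.
\begin{enumerate}
\item[(a)] The channel from $U_i$ to $V_i$ is binary symmetric, and $I(U_i;V_i)\ge a^2/200$.
\item[(b)] There are functions $K_i\in\{0,1\}^b$ and $S_i\in\{0,1\}^N$ of $V_i^N$ such that $K_i$ can be recovered from $(S_i,U_i^N)$ with vanishing error probability, and
\[
H(K_i\mid S_i,G_i^N)\ge b-o(b)
\]
for every $e$ at distance at least $d_i/2$ from $p_i$. Neither the functions nor the $o(b)$ term depend on $e$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We drop the index $i$ from the random variables and write $U'$ for the vector of the other signs.

(a) The variable $J+Z$ is symmetric and independent of $U$. So the channel is binary symmetric with crossover probability $(1-\theta)/2$, where $\theta=\Pr\{|J+Z|<a\}$. We have $a\le1$ and $\Pr\{|J|\le1\}\ge1-\epsilon$, and the density of $Z$ exceeds $0.053$ on $[-2,2]$. Hence $\theta\ge a/10$, and Pinsker's inequality gives $I(U;V)\ge\theta^2/2\ge a^2/200$.

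(b) We first replace $G$ by an erasure channel. Subtracting the contribution of $U'$ from the outputs in $G$ shows that $G$ is equivalent to $(U',\,U\vv+\Zm)$. Here $\Zm$ is a standard Gaussian vector independent of $(U,U',V)$, and $\vv$ lists the amplitudes with which $p_i$ is heard at $e$ and at the nodes $q_j$, $j\ne i$. By the assumption on $e$ and by \eqref{eq:sparse},
\[
\|\vv\|^2\le a^2(2^\alpha+\epsilon)\le(2/3)^\alpha+\epsilon<1 .
\]
The densities $\varphi_{\pm1}$ of $\pm\vv+\Zm$ thus satisfy $\int\min\{\varphi_{1},\varphi_{-1}\}=\Pr\{|Z|>\|\vv\|\}>\frac14$. So we can write $\varphi_{\pm1}=\frac14\psi_0+\frac34\psi_{\pm1}$ with probability densities $\psi_0,\psi_{1},\psi_{-1}$. Using an independent coin, let $\tilde U=0$ with probability $\frac14$ and $\tilde U=U$ otherwise, and put $F=(U',\tilde U)$. Anyone who knows $F$ can simulate $G$, with the correct joint law with $V$, by drawing a vector from $\psi_{\tilde U}$. By data processing, it suffices to prove (b) with $F$ in place of $G$. The law of $(U,V,F)$ does not involve $e$.

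The chain rule gives
\begin{align*}
I(V;U)&=I(V;U')+I(V;U|U')-I(V;U'|U),\\
I(V;F)&=I(V;U')+\tfrac34 I(V;U|U').
\end{align*}
Since $U$ and $U'$ are independent, $I(V;U|U')\ge I(V;U)\ge a^2/200$. By data processing and the Gaussian bound on entropy, $I(V;U'|U)\le I(J+Z;U')\le\frac12\log(1+\epsilon a^2)\le\epsilon a^2$. Therefore
\[
I(V;U)-I(V;F)\ge a^2/800-\epsilon a^2>r,
\]
and standard key agreement (Lemma~\ref{lem:agreement} in the Appendix) supplies $K$ and $S$.
\end{IEEEproof}

The next lemma is the last step in which the eavesdroppers appear. They may stand at any points other than the legitimate nodes, where \eqref{eq:model} is undefined.

\begin{lemma}[Securing Arbitrary Routes]\label{lem:routes}
Give each pair a route. Suppose that the hops of all the routes, counted with multiplicity, are split into lists, of which the $s$th is $\ell_s$-sparse with $\ell_s\ge3$. Then all pairs achieve the secure rate
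\begin{equation}\label{eq:rate}
R=\frac{(\epsilon P_0)^2}{8\sum_s\ell_s^{2\alpha}},
\end{equation}
by a scheme that does not depend on the number or the positions of the eavesdroppers.
\end{lemma}

\begin{IEEEproof}
\emph{The scheme.} A \emph{round} serves the lists one after another. To serve a list, run a probing session, and then a second one with all hops reversed. Each end of each hop computes a pair $(K,S)$ as in Lemma~\ref{lem:key} and sends $S$ to the other end. Both ends now know both keys. The start of the hop then sends the sum modulo $2$ of its packet and the two keys, and the other end decrypts it.

These three transmissions carry at most $N$ bits each. Each is made on all hops of the list at once, with the probing amplitudes and with fresh, public, random codebooks of uniform signs of length $\lceil N/r\rceil$. On average over the codebooks, the interference is distributed as in \eqref{eq:probe}, independently over time. By Lemma~\ref{lem:key}(a) and Shannon's theorem, decoding from the received signs has vanishing error probability. For large $b$, the list takes $2N+3\lceil N/r\rceil\le4b/r^2$ channel uses.

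Let $B$ be the largest number of hops in a route. Each message consists of $B$ packets, and packet $j$ crosses hop $h$ of its route in round $j+h-1$. An idle hop carries the zero packet. Thus $2B$ rounds deliver $Bb$ bits per pair, which by \eqref{eq:parameters} gives the rate \eqref{eq:rate}. The number of transmissions does not depend on $b$, so we can fix codebooks for which the probability of any error vanishes.

\emph{Secrecy.} Fix $e$. Let $\Am$ consist of all the strings $S$ and of everything that $e$ hears during probing. It is independent of $\Wm$. Let $\Cm=(C_1,\dots,C_Q)$ be the ciphertexts formed from the true packets and the true keys, where $Q$ does not depend on $b$.

By the triangle inequality, $e$ is at least half a hop length from one end of each hop. So Lemma~\ref{lem:key}(b) applies to one of the two keys of $C_\nu$. Call this key $K$, and let $S$ and $G^N$ be the corresponding variables. The messages, $\Am$, and the other $2Q-1$ keys are functions of $(S,G^N)$ and of variables independent of the session that produced $K$. Conditioned on all of them, $K$ therefore has entropy at least $b-o(b)$. Under the same conditioning, $C_\nu$ is a known shift of $K$, and the other ciphertexts are known. Hence $H(C_\nu|\Wm,\Am,C_1,\dots,C_{\nu-1})\ge b-o(b)$, and
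\[
I(\Wm;\Am,\Cm)=H(\Cm|\Am)-H(\Cm|\Wm,\Am)\le Qb-Q\,(b-o(b))=o(b).
\]
The ciphertexts $\hat\Cm$ actually sent equal $\Cm$ unless an error occurs, so $H(\hat\Cm|\Cm)=o(b)$ by Fano's inequality. Finally, $\Ym_e$ is a function of $(\Am,\hat\Cm)$ and independent noise. Thus $I(\Wm;\Ym_e)\le I(\Wm;\Am,\Cm)+H(\hat\Cm|\Cm)=o(b)$.
\end{IEEEproof}

It remains to find routes with $\sum_s\ell_s^{2\alpha}=O(\sqrt n)$. Put $m=2\lceil\log n\rceil$ and $M=m\lfloor\sqrt n/(4m)\rfloor$, and cut the network into $M\times M$ equal \emph{cells}. For large $n$ their side lies in $[4,5]$. The cells are then empty of legitimate nodes independently, each with probability at most $\exp(-16)$. Group the rows of cells into horizontal \emph{slabs} of $m$ consecutive rows, and the columns likewise into vertical slabs. A horizontal and a vertical slab meet in a \emph{block}.

A \emph{horizontal highway} is a set of occupied cells $\{(x,f(x)):1\le x\le M\}$ with $|f(x+1)-f(x)|\le1$. A \emph{vertical highway} $\{(g(y),y):1\le y\le M\}$ is defined in the same way.

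\begin{lemma}[Highways]\label{lem:highways}
W.h.p., every slab contains $m/2$ disjoint highways, and every block contains at most $50m^2$ legitimate nodes.
\end{lemma}

\begin{IEEEproof}
The number $X$ of nodes in a block is Poisson with mean at most $25m^2$. Markov's inequality for $2^X$ gives $\Pr\{X>50m^2\}\le(\exp(1)/4)^{25m^2}=o(1/n)$, and there are fewer than $n$ blocks.

By symmetry, consider a horizontal slab, and number its rows $0,\dots,m-1$. We walk on the points $(x,y)$ with $1\le x\le M$ and $0\le y\le m$. An \emph{up step} goes from $(x,y)$ to $(x,y+1)$. It costs $1$ if the cell $(x,y)$ is occupied, and $0$ otherwise. A \emph{down step} goes from $(x,y)$ to $(x',y-1)$ with $|x'-x|\le1$, and is free. Let $T(x,y)$ be the least cost of a walk from height $0$ to $(x,y)$.

If $T(x,m)<m/2$ for some $x$, then some self-avoiding walk from height $0$ to height $m$ costs less than $m/2$. A walk between these heights with $u$ up steps has $u\ge m$ and fewer than $2u$ steps in all, so there are at most $M4^{2u}$ such walks. For a self-avoiding one to cost less than $m/2$, more than half of $u$ distinct cells must be empty, which has probability at most $2^u\exp(-8u)$. The total probability is at most
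\[
M\sum_{u\ge m}\bigl(32\exp(-8)\bigr)^u\le M2^{-m}\le Mn^{-2}.
\]
There are at most $2M$ slabs and $M^2\le n$. So w.h.p. $T(x,m)\ge m/2$ for every $x$ in every slab.

For $1\le j\le m/2$, define $f_j(x)=\max\{y:T(x,y)<j\}$, which lies in $\{0,\dots,m-1\}$. An up step raises $T$ by at most its cost. Hence the cell $(x,f_j(x))$ is occupied and $T(x,f_j(x))=j-1$. In particular, different $j$ give different cells. If $|x'-x|=1$ and $f_j(x)\ge1$, a down step shows that $T(x',f_j(x)-1)<j$. Thus $f_j(x')\ge f_j(x)-1$, which is also true when $f_j(x)=0$. Exchanging $x$ and $x'$ shows that each $f_j$ is a highway.
\end{IEEEproof}

We can now prove the theorem. The case $\lambda_e=o((\log n)^{-2})$ contains~\cite[Theorem 6]{KKE}.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$, depending only on $\alpha$ and $P/N_0$, with the following property. In an extended network with any eavesdropper intensity $\lambda_e$, w.h.p. all source-destination pairs achieve the secure rate $\kappa/\sqrt n$. The scheme uses no information about the eavesdroppers.
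\end{theorem}

\begin{IEEEproof}
Assume the event of Lemma~\ref{lem:highways}, and choose one node in each occupied cell as its \emph{relay}. A slab contains at most $50mM$ nodes. We can therefore give each pair a highway $f$ in the horizontal slab of its source, and a highway $g$ in the vertical slab of its destination, so that no highway serves more than $100M$ pairs.

These two highways touch. Indeed, let $x$ be the largest column with $g(f(x))\ge x$; the inequality holds for $x=1$. Then $g(f(x))\le x+1$. This is clear if $x=M$, and otherwise $g(f(x))\le g(f(x+1))+1\le x+1$. So the cell $(x,f(x))$ of $f$ equals or adjoins the cell $(g(f(x)),f(x))$ of $g$.

The route begins with a \emph{long hop} from the source to the relay of $f$ in the same column. It follows $f$ to column $x$, changes to $g$, and follows $g$ to the row of the destination, all by \emph{short hops} between relays of touching cells. A second long hop reaches the destination. Steps from a node to itself are omitted.

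A short hop has length at most $10\sqrt2<15$. A relay lies on at most one highway of each direction, so it starts at most $200M$ short hops, and a square of side $15$ meets $O(1)$ cells. By Lemma~\ref{lem:tdma}, the short hops split into $O(\sqrt n)$ lists that are $15$-sparse.

A long hop stays in one block, so its length is at most $5\sqrt2\,m<8m$. A block contains at most $100m^2$ long hops, and a square of side $8m$ meets $O(1)$ blocks. So the long hops split into $O(m^2)$ lists that are $8m$-sparse. Altogether,
\[
\sum_s\ell_s^{2\alpha}=O(\sqrt n)+O\bigl((\log n)^{2+2\alpha}\bigr)=O(\sqrt n),
\]
and Lemma~\ref{lem:routes} completes the proof.
\end{IEEEproof}

We add three remarks.

1) The fourth remark after~\cite[Theorem 6]{KKE} conjectures that $\lambda_e=o(1)$ can be tolerated without shared keys, for all but an arbitrarily small fraction of the nodes. Theorem~\ref{thm:main} implies this. It also covers the case of unknown eavesdropper locations, raised in the conclusion of that paper.

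2) Our scheme uses each hop in both directions, whereas that of~\cite{KKE} uses it in one. Both directions, including all public discussion, run over the half-duplex channel \eqref{eq:model} and are counted in the rate. We have not tried to optimize $\kappa$.

3) Lemma~\ref{lem:key} uses the independence of the noises at different receivers, which in~\cite{KKE} is needed only for the analysis of collusion. Lemma~\ref{lem:routes} uses the absence of collusion: two cooperating eavesdroppers, one beside each end of a hop, would hear both probing sessions almost perfectly.

The result for dense networks~\cite[Corollary 7]{KKE} extends in the same way.

\begin{corollary}
Theorem~\ref{thm:main} also holds when the legitimate nodes have intensity $n$ on a square of unit area.
\end{corollary}

\begin{IEEEproof}
Magnifying all distances by $\sqrt n$ gives an extended network. Run its scheme with every input multiplied by $n^{-\alpha/4}$. This lowers the power and reproduces all the received signals.
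\end{IEEEproof}


\section{Conclusion}
\label{sec:conclusion}

A hop of bounded length can be secured against a lone eavesdropper at any position, at the cost of a constant factor in rate. The secure throughput $\Omega(1/\sqrt n)$ then follows from a routing argument in which secrecy plays no part. We have not treated the separate results of~\cite{KKE} on ergodic fading and on colluding eavesdroppers. It would be interesting to know how large an intensity of colluding eavesdroppers can be tolerated by generating keys on each hop.


\appendices

\section{Lemmas used in Section~\ref{sec:proof}}

All variables below take finitely many values, and a superscript $N$ denotes $N$ independent copies. We quote two textbook theorems in their random coding forms; see~\cite[Sections 7.7 and 15.4]{CT}.

\begin{lemma}[Shannon; Slepian and Wolf]\label{lem:textbook}
In each of the following cases, the error probability averaged over the random choice tends to $0$ as $N\to\infty$.
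\begin{enumerate}
\item[(a)] A binary symmetric channel has uniform input $U$ and output $V$, and $0<r<I(U;V)$. Each of at most $2^N$ messages is given an independent uniform codeword of length $\lceil N/r\rceil$. Any one message is sent, and it is decoded from the output.
\item[(b)] Each possible value of $V^N$ is given an independent uniform label of at least $N\rho$ bits, where $\rho>H(V|F)$. Then $V^N$ is decoded from its label and $F^N$.
\end{enumerate}
\end{lemma}

The next lemma is the one-way key agreement bound of~\cite{Maurer,AC}. We include the usual binning proof.

\begin{lemma}[Key Agreement]\label{lem:agreement}
Let $V$ be binary, let $0<r<I(V;U)-I(V;F)$, and let $N=\lceil b/r\rceil$. There are functions $K\in\{0,1\}^b$ and $S\in\{0,1\}^N$ of $V^N$ such that, as $b\to\infty$, $K$ can be recovered from $(S,U^N)$ with vanishing error probability and $H(K|S,F^N)\ge b-o(b)$.
\end{lemma}

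\begin{IEEEproof}
Put $\Delta=H(V|F)-H(V|U)>r$ and fix $0<\eta<\Delta$. Give $V^N$ two independent random labels: $S$, of $\lceil N(H(V|U)+\eta)\rceil$ bits, and $K^+$, of $\lceil N\Delta\rceil\ge b$ bits. For large $N$ the first has at most $N$ bits, and we pad it with zeros. By Lemma~\ref{lem:textbook}(b), the labels can be fixed so that $V^N$ is recoverable, with vanishing error probability, both from $(S,U^N)$ and from $(S,K^+,F^N)$. Fano's inequality then gives
\[
H(K^+|S,F^N)\ge H(V^N|S,F^N)-o(N)\ge NH(V|F)-H(S)-o(N)\ge N(\Delta-\eta)-o(N).
\]
Let $K$ be the first $b$ bits of $K^+$. Deleting a bit lowers the entropy by at most $1$, so $H(K|S,F^N)\ge b-\eta N-o(N)$. Finally, let $\eta\to0$ sufficiently slowly as $b\to\infty$.
\end{IEEEproof}


\end{document}
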